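\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tod}{\xrightarrow{\;d\;}}

\begin{document}

\title{Normal and Stable Limits for the Giant Component of Spatial Networks}
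\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuations of the largest component in kernel-based spatial random graphs. This class contains geometric inhomogeneous random graphs, the age-dependent random connection model and continuum long-range percolation. We work in the regime with many long edges, where a law of large numbers is known, and we allow every dimension and every supercritical edge density. Let $1/\g$ be the tail index of the vertex weights. The size of the giant in a window of volume $n$ is asymptotically normal on the scale $\sqrt n$ if $\g<1/2$, and on the scale $\sqrt{n\log n}$ if $\g=1/2$. For $\g>1/2$, it has $1/\g$-stable fluctuations of order $n^\g$. In the last two cases, we express the scale factor through the finite cluster of a typical vertex. As an application, we obtain a $2\alpha$-stable limit for the giant of the hyperbolic random graph with $1/2<\alpha<1$.
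\end{abstract}

\maketitle
\subsection*{Keywords} Giant component; scale-free network; long-range percolation; hyperbolic random graph; stable limit theorem

\section{Introduction}\label{sec:int}

The size of the largest component is one of the most basic characteristics of a network. For instance, it describes the final size of an epidemic and the part of a communication network that survives random failures. For the Erd\H os--R\'enyi graph, its asymptotic normality goes back to Stepanov~\cite{stepanov}. Extensions to inhomogeneous graphs without geometry are still being developed: see \cite{masun} for Gaussian limits and \cite{nogawa} for a discussion of non-Gaussian ones.

Many real networks have both heavy-tailed degrees and a spatial structure. Models with these features include hyperbolic random graphs~\cite{krioukov}, geometric inhomogeneous random graphs (GIRGs)~\cite{bkl}, scale-free percolation~\cite{dhh,dw} and the age-dependent random connection model~\cite{gglm}. For the hyperbolic model, Fountoulakis and M\"uller~\cite{fm} proved a law of large numbers for the giant. Jorritsma, Komj\'athy and Mitsche~\cite{jkm1,jkm2} treat all of these models as \emph{kernel-based spatial random graphs}. When long edges are sufficiently frequent, they obtain a law of large numbers and large deviation estimates in the entire supercritical phase. Related results for long-range percolation on transitive graphs appear in~\cite{mak}.

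The fluctuations of the giant are much less understood. Central limit theorems are available for lattice percolation~\cite{pen01}, random geometric graphs~\cite{penbook}, and unweighted random connection models with a rapidly decaying connection function~\cite{cantrinh}. These results allow neither hubs nor a slow decay. To the best of our knowledge, no limit law for the fluctuations was known for any of the scale-free models above, or for long-range percolation with slow decay. A normal limit cannot be expected in general, since it already fails for the number of isolated vertices of the hyperbolic random graph~\cite{fy}. Stable limits have been established for counts of local configurations, such as edges, trees and cliques~\cite{hj,ho,hot}. However, whether a vertex belongs to the giant is not a local property.

Our approach is based on the work of Brun, Hirsch, Juhasz and Otto~\cite{bhjo} on random connection hypergraphs. In their model, two points of one Poisson process are related if they have a common neighbor, or \emph{witness}, in a second Poisson process. They control simplex counts by conditioning on one of the two processes. Then, developing an argument from~\cite{hj}, they separate the hubs from the other vertices and replace the contribution of each hub by a function of its mark. We use both steps. Our graphs have only one type of vertex, so we create the second process by thinning. Its points serve as witnesses that join large components to the giant. The resulting estimates allow us to replace the giant by a multiple of the sum of the weights.

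Our contributions are as follows.
\begin{itemize}
\item For weights of infinite variance, we identify the limit law of the giant, including the scale factor. This covers GIRGs with degree exponent in $(2,3)$ in every dimension and at every edge density.
\item For weights of finite variance, we prove a central limit theorem with positive limiting variance. This covers continuum long-range percolation with connection probabilities of order $|x|^{-\delta d}$, $1<\delta<2$, in the entire supercritical phase.
\item We refine the law of large numbers from~\cite{fm} to a stable limit theorem for the hyperbolic random graph with $1/2<\alpha<1$.
\end{itemize}

Section~\ref{sec:mod} contains the model and the results. In Section~\ref{sec:small}, we bound the components other than the giant, and in Section~\ref{sec:one} we compute the effect of a single vertex. The limit theorems are proved in Sections~\ref{sec:lim} and~\ref{sec:hyp}.

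\section{Model and main results}\label{sec:mod}

Let $d\ge1$. We write a point of $\R^d\times[1,\infty)$ as $y=(x_y,w_y)$ and call $x_y$ its \emph{location} and $w_y$ its \emph{weight}. Fix $\g\in[0,1)$ and let $\pi$ be the law of $W:=U^{-\g}$, where $U$ is uniform on $(0,1)$. Thus, $\P(W>w)=w^{-1/\g}$ for $w\ge1$ if $\g>0$, and $W\equiv1$ if $\g=0$. Let $\PP$ be a Poisson process with intensity measure $\mu:=\mathrm{Leb}\otimes\pi$.

Next, fix $\beta>0$, $p\in(0,1]$, $\delta\in(1,\infty]$ and $\sigma\ge0$ with $\sigma\g<1$. Define the \emph{kernel} and the \emph{profile} by
\[ g(v,w):=(v\vee w)(v\wedge w)^\sigma,\qquad \rho(t):=p\,(1\wedge t^{-\delta}), \]
where $\rho(t):=p\one\{t\le1\}$ if $\delta=\infty$. Given $\PP$, the graph $G$ joins distinct points $y,z\in\PP$ independently with probability
\begin{equation}\label{eq:phi}
\varphi(y,z):=\rho\Big(\frac{|x_y-x_z|^d}{\beta\, g(w_y,w_z)}\Big).
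\end{equation}
We write $y\sim z$ if they are joined. This is the model of~\cite{jkm1,jkm2}, whose parameters $\tau$ and $\alpha$ are our $1+1/\g$ and $\delta$. The choice $\sigma=1$ gives GIRGs and continuum scale-free percolation, $\sigma=1/\g-1$ gives the age-dependent random connection model, and $\g=0$ gives continuum long-range percolation.

Throughout, $c$ and $C$ denote positive constants that may depend on the model and may change from line to line. Put $\sigma':=\sigma\vee1$, so that $\sigma'\g<1$. Since $g(v,w)\le wv^{\sigma'}$, we have
\begin{equation}\label{eq:int}
\int_{\R^d}\varphi\big((x,w),y\big)\dd x\le Cw\,w_y^{\sigma'}.
\end{equation}
Hence, the degree of a vertex of weight $w$ is Poisson distributed with mean at most $Cw$, and $G$ is locally finite.

Let $\CC(o)$ be the component of an additional vertex $o=(0,W)$. We put $\theta:=\P(\#\CC(o)=\infty)$ and $\beta_c:=\inf\{\beta:\theta>0\}$. Let $\La_n$ be the centered cube of volume $n$, let $\PP_n$ consist of the points located in $\La_n$, and let $G_n$ be the graph induced on $\PP_n$. The \emph{giant} is the largest component of $G_n$, with ties broken by a fixed rule. We denote its size by $L_n$.

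From now on, we assume that $\beta>\beta_c$ and that
\begin{equation}\label{eq:L}\tag{L}
\delta<2\qquad\text{or}\qquad\g>1-1/\delta\qquad\text{or}\qquad\g>1/(1+\sigma).
\end{equation}
This is the condition $\zeta_{\mathrm{long}}>0$ of~\cite{jkm2}. Its three alternatives provide many long edges between two light vertices, between a hub and a light vertex, and between two hubs, respectively. The only percolation input for our main theorem is the following result.

\begin{theorem}[Law of large numbers, \cite{jkm1,jkm2}]\label{thm:lln}
If \eqref{eq:L} holds and $\beta>\beta_c$, then $L_n/n\to\theta>0$ in probability.
\end{theorem}

As a first step, we show that the giant is spread over the whole window and that all other components are small. For $y\in\PP_n$, let $s_n(y)$ be the size of the component of $y$ in $G_n$ if this component is not the giant, and let $s_n(y):=0$ otherwise.

\begin{proposition}[Components other than the giant]\label{prop:small}
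There are $c,C>0$ such that the following hold for all large~$n$.
\begin{enumerate}
\item $\E[\#\{y\in\PP_n:s_n(y)\ge k\}]\le Cn\exp(-k^c)$ for all $k\ge1$.
\item $\P(L_n\le\sqrt n)\le C\exp(-n^c)$.
\end{enumerate}
Moreover,
\begin{enumerate}[resume]
\item for every $\eps>0$ there is $\ell<\infty$ such that, for all large $n$, the window $\La_n$ can be partitioned into congruent cubes of volume at most $\ell$, each of which meets the giant with probability at least $1-\eps$.
\end{enumerate}
\end{proposition}

Estimates of this type are not new, and sharper exponents are obtained in~\cite{jkm1,jkm2}. We give a short proof of the version that we need.

Next, we insert a vertex $Z=(X,w)$ into $G_n$, where $X$ is uniform in $\La_n$ and the new edges are drawn according to~\eqref{eq:phi}. Let $\Delta_n(w)$ be the resulting increase in the size of the largest component. A hub absorbs the small components that it touches, and their total size turns out to be proportional to its weight. This mechanism also underlies the upper large deviations in~\cite{jkm2}. With $\omega_d$ denoting the volume of the unit ball, the constant of proportionality is
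\begin{equation}\label{eq:kappa}
\kappa:=\beta\omega_d\int_0^\infty\E\Big[\one\{\#\CC(o)<\infty\}\Big(1-\prod_{y\in\CC(o)}\big(1-\rho(t/w_y^\sigma)\big)\Big)\Big]\dd t.
\end{equation}

\begin{proposition}[Effect of a single vertex]\label{prop:one}\leavevmode
\begin{enumerate}
\item For every $r\ge1$ there is $C_r$ such that $\E[\Delta_n(w)^r]\le C_rw^r$ for all $w\ge1$ and all large $n$.
\item We have $0<\kappa<\infty$. If $w_n\to\infty$ and $w_n/n\to0$, then $\Delta_n(w_n)/w_n\to\kappa$ in $L^2$.
\end{enumerate}
\end{proposition}

We can now state the main result. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. For $\g\in(1/2,1)$, the limit
\begin{equation}\label{eq:stable}
\mathcal S_{1/\g}:=\lim_{t\to\infty}\Big(\sum_{\Gamma_i\le t}\Gamma_i^{-\g}-\frac{t^{1-\g}}{1-\g}\Big)
\end{equation}
exists almost surely. It is a centered $1/\g$-stable random variable that is totally skewed to the right~\cite[Section~1.4]{st}.

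\begin{theorem}[Normal and stable limits of the giant]\label{thm:main}
Assume \eqref{eq:L} and $\beta>\beta_c$. Then, the following hold as $n\to\infty$.
\begin{enumerate}
\item If $\g<1/2$, then $\Var(L_n)/n\to\varsigma^2$ for some $\varsigma\in[\theta,\infty)$, and $n^{-1/2}(L_n-\E L_n)\tod\NN(0,\varsigma^2)$.
\item If $\g=1/2$, then $(n\log n)^{-1/2}(L_n-\E L_n)\tod\NN(0,\kappa^2)$.
\item If $\g>1/2$, then $n^{-\g}(L_n-\E L_n)\tod\kappa\,\mathcal S_{1/\g}$.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)}, let $b_n:=\sqrt{n\log n}$ and $b_n:=n^\g$, respectively. Then,
\begin{equation}\label{eq:lin}
\E\Big|L_n-\E L_n-\kappa\Big(\sum_{y\in\PP_n}w_y-n\E W\Big)\Big|\in o(b_n).
\end{equation}
\end{theorem}

By~\eqref{eq:lin}, the weights alone determine the leading fluctuations when $\g\ge1/2$. The locations and the edges enter only through $\kappa$. We make no claim when \eqref{eq:L} fails, which is the case, for instance, in the Boolean model.

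Finally, we turn to the hyperbolic random graph~\cite{krioukov}. Fix $\alpha\in(1/2,1)$ and $\nu>0$, and put $R:=2\log(n/\nu)$. Sample $n$ independent points in the hyperbolic plane, with uniform angles and with radii of distribution function $(\cosh(\alpha r)-1)/(\cosh(\alpha R)-1)$, $0\le r\le R$. Join two points if their distance is at most $R$, and let $L_n^{\mathsf{hyp}}$ be the size of the largest component. The associated infinite model is $G$ with
\begin{equation}\label{eq:par}
d=1,\qquad\g=1/(2\alpha),\qquad\sigma=1,\qquad\delta=\infty,\qquad p=1,\qquad\beta=\nu/\pi,
\end{equation}
where here $\pi$ denotes the circle constant. By~\cite{fm}, we have $\theta>0$ for every $\nu>0$, and $L_n^{\mathsf{hyp}}/n\to\theta$ in probability.

\begin{theorem}[Stable limit for the hyperbolic random graph]\label{thm:hyp}
Let $\alpha\in(1/2,1)$ and $\nu>0$. Then,
\[ \frac{L_n^{\mathsf{hyp}}-\theta n}{n^{1/(2\alpha)}}\tod\kappa\,\mathcal S_{2\alpha},\qquad\text{where}\qquad\kappa=2\beta\,\E\Big[\one\{\#\CC(o)<\infty\}\max_{y\in\CC(o)}w_y\Big]. \]
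\end{theorem}

\section{Proof of Proposition~\ref{prop:small}}\label{sec:small}

Choose $\eps_0>0$ with $(1-2\eps_0)\beta>\beta_c$. By independent coloring, we split $\PP$ into independent Poisson processes $\PP^1,\PP^2,\PP^3$ with intensity measures $(1-2\eps_0)\mu$, $\eps_0\mu$ and $\eps_0\mu$. After rescaling space, the graph on $\PP^1$ is our model with parameter $(1-2\eps_0)\beta$, so Theorem~\ref{thm:lln} applies to it. In Section~\ref{ssec:back}, we use $\PP^2$ to join the local giants of $\PP^1$ into a backbone that enters most small cubes. In Section~\ref{ssec:wit}, the points of $\PP^3$ are the witnesses that attach large components to this backbone.

\subsection{Construction of a backbone}\label{ssec:back}

We use a multiscale argument in the tradition of~\cite{ns,berger,biskup,jkm2}. Let $m$ be the $d$th power of an integer and let $n\ge\ell_*\ge1$. Write $n=\ell_0m^J$ with $\ell_*\le\ell_0<m\ell_*$, and subdivide $\La_n$ repeatedly into $m$ congruent cubes, called \emph{children}. For $0\le j\le J$, the cubes of volume $\ell_j:=\ell_0m^j$ are said to have \emph{level} $j$.

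\begin{lemma}[Backbone]\label{lem:back}
The constants $m$ and $\ell_*$ can be chosen so that the following holds for all $n\ge\ell_*$. There is a set $B$, determined by the colored graph on $(\PP^1\cup\PP^2)\cap\PP_n$, that is either empty or a component of this graph with more than $\sqrt n$ vertices. For every cube $Q$ of level $j$,
\[ \P(B\text{ has no point in }Q)\le\exp(-2^j). \]
\end{lemma}

\begin{proof}
We choose exponents $\xi>0$ and $\zeta\in(0,1)$ according to an alternative in \eqref{eq:L} that holds.
\begin{enumerate}[label=(\roman*)]
\item If $\delta<2$, let $\xi:=1$ and $\zeta:=2-\delta$.
\item If $\g>1-1/\delta$, let $\xi:=1-1/\delta$ and $\zeta:=1-\xi/\g$.
\item If $\g>1/(1+\sigma)$, take $\xi\in(1/(1+\sigma),\g)$ and let $\zeta:=1-\xi/\g$.
\end{enumerate}
Take $m\ge8$ so large that $\eta:=\log2/\log m\le\xi\wedge(\zeta/3)$. Then, the intervals $I_j:=[\ell_j^\xi,2\ell_j^\xi)$ are disjoint.

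\emph{Level $0$.} Call a cube $Q$ of level $0$ \emph{good} if some component of the graph on the $\PP^1$-points in $Q$ contains at least $c_0\ell_0$ points at mutual distance at least $1$. In that case, select such a set $A(Q)$. We claim that $c_0>0$ can be chosen so that $Q$ is good with probability at least $1-2^{-m}$ whenever $\ell_0$ is large. By Theorem~\ref{thm:lln}, the largest component has at least $c\ell_0$ points with probability tending to $1$. By Markov's inequality, for $D$ large, with probability at least $1-2^{-m-1}$ at most $c\ell_0/2$ points of $Q$ have more than $D$ other points within distance $1$. A greedy selection proves the claim with $c_0:=c/(2D+2)$.

For $y\in A(Q)$, let $V_y$ be the set of locations in $Q$ at distance less than $\frac12\wedge\beta^{1/d}$ from $x_y$. These sets are disjoint and have volume at least $c$. A point located in $V_y$ is adjacent to $y$ with probability $p$.

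\emph{Higher levels.} Let $Q$ have level $j+1$. Two good children $Q',Q''$ are \emph{linked} if $A(Q')$ and $A(Q'')$ are joined by a path whose interior vertices, if any, are $\PP^2$-points in $Q$ with weights in $I_j$. We call $Q$ \emph{good} if it has at least $m/2$ good children and any two good children are linked. Then, we let $A(Q)$ be the union of the sets $A(Q')$ over the good children. By induction, if $Q$ is good and has level $j$, then $A(Q)$ lies in a single component of the graph on $\PP^1\cup\PP^2$ in $Q$, and
\begin{equation}\label{eq:size}
\#A(Q)\ge c_0\ell_0(m/2)^j\ge c_0\ell_j^{1-\eta}.
\end{equation}

Cubes of the same level are good independently. The construction up to level $j$ inspects neither the edges between different cubes of level $j$ nor the $\PP^2$-points with weights in $I_j$. We condition on it and estimate the probability that two good children $Q',Q''$ are not linked. Write $\ell:=\ell_j$, and note that $|x-x'|^d\le C\ell$ for all $x,x'\in Q$. The constants below do not depend on $\ell_0$ or $j$.

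In case (i), there are at least $c\ell^{2-2\eta}$ pairs in $A(Q')\times A(Q'')$, each of which is an edge with probability at least $c\ell^{-\delta}$. Hence, the link fails with probability at most $\exp(-c\ell^{\zeta-2\eta})$.

In the other two cases, call a $\PP^2$-point a \emph{connector} of $Q'$ if its weight is in $I_j$ and, for some $y\in A(Q')$, it is located in $V_y$ and adjacent to $y$. The number of connectors is Poisson distributed with mean at least $c\ell^{1-\eta-\xi/\g}=c\ell^{\zeta-\eta}$. In case (ii), a connector of $Q'$ is adjacent to a given point of $A(Q'')$ with probability at least $c\ell^{-\delta(1-\xi)}=c/\ell$. By~\eqref{eq:size}, it has a neighbor in $A(Q'')$ with probability at least $c\ell^{-\eta}$. So the link again fails with probability at most $\exp(-c\ell^{\zeta-2\eta})$. In case (iii), the kernel of two connectors is at least $\ell^{\xi(1+\sigma)}$, which exceeds $C\ell/\beta$ if $\ell_*$ is large. Thus, connectors of $Q'$ and $Q''$ are joined independently with probability $p$, and the link fails with probability at most $3\exp(-c\ell^{\zeta-\eta})$.

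\emph{Recursion.} Let $f_j$ be the probability that a cube of level $j$ is not good. Since $\zeta-2\eta\ge\eta$ and $\ell_j^\eta=\ell_0^\eta2^j$, we have shown that
\[ f_0\le2^{-m},\qquad f_{j+1}\le2^mf_j^{m/2}+3m^2\exp(-c\ell_0^\eta2^j). \]
If $f_j\le2^{-m}$, then the first term is at most $f_j^2/2$, because $m\ge8$. If $\ell_*$ is large, then the second term is at most $\frac12 2^{-m2^{j+1}}$ for all $j$. By induction, $f_j\le2^{-m2^j}$.

Let $B$ be the component containing $A(\La_n)$ if $\La_n$ is good, and let $B:=\varnothing$ otherwise. In the first case, $\#B>\sqrt n$ by~\eqref{eq:size}, provided that $\ell_*$ is large. If a cube $Q$ of level $j$ and all its ancestors are good, then $A(Q)\subseteq B$. This fails with probability at most $\sum_{i\ge j}f_i\le\exp(-2^j)$.
\end{proof}

\subsection{Witnesses}\label{ssec:wit}

We first note that any two points in a cube have a common neighbor with a probability that is at worst polynomially small in the volume. Put $\chi:=\delta$ if $\delta<\infty$. Otherwise, \eqref{eq:L} forces $\g>0$, and we put $\chi:=1/\g$. If $y,y'$ are located in a cube $Q$ of volume $\ell\ge1$, then
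\begin{equation}\label{eq:wit}
\int_{Q\times[1,\infty)}\varphi(z,y)\varphi(z,y')\,\mu(\mathrm dz)\ge c\ell^{-\chi}.
\end{equation}
For $\delta<\infty$, this follows by considering the points $z$ within distance $\beta^{1/d}$ of $y$. For $\delta=\infty$, consider those of weight at least $C\ell$.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $B$ be the backbone, and let $B^*$ be the component of $G_n$ containing it, with $B^*:=\varnothing$ if $B=\varnothing$. Let $N_k$ be the number of vertices in components of size at least $k$ other than $B^*$. We claim that
\begin{equation}\label{eq:Nk}
\E N_k\le Cn\exp(-k^c).
\end{equation}

Put $t:=k^{1/(\chi+2)}$. After adjusting $C$, we may assume that $t\ge\ell_0$. If $t\ge n$, then $k\ge n^2$, and \eqref{eq:Nk} follows from the Poisson tail of $\#\PP_n$. Otherwise, choose $j$ with $\ell_j\le t<m\ell_j$.

Let $\WW$ be the set of points of $\PP^3\cap\PP_n$ with a neighbor in $B$, and let $H$ be the graph induced on $\PP_n\setminus(B\cup\WW)$. Every component of $G_n$ other than $B^*$ is a component of $H$ with no edge to $\WW$. For a finite set $A$, write $\psi_A(z):=1-\prod_{y\in A}(1-\varphi(z,y))$. We condition on the colored graph on $(\PP^1\cup\PP^2)\cap\PP_n$ and on $H$. By the marking theorem, $\WW$ is then a Poisson process on $\La_n\times[1,\infty)$ with intensity measure $\eps_0\psi_B\dd\mu$, and its edges to $H$ are drawn according to~\eqref{eq:phi}. Hence, a component $K$ of $H$ has no edge to $\WW$ with conditional probability
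\begin{equation}\label{eq:void}
\exp\Big(-\eps_0\int_{\La_n\times[1,\infty)}\psi_B(z)\psi_K(z)\,\mu(\mathrm dz)\Big).
\end{equation}

Call a cube of level $j$ \emph{regular} if it meets $B$ and contains at most $8t$ vertices of $H$. Suppose that $\#K\ge k$ and that at least half of the vertices of $K$ lie in regular cubes. Then, $K$ meets at least $k/(16t)$ regular cubes. By~\eqref{eq:wit}, the probability \eqref{eq:void} is at most $\exp(-ckt^{-1-\chi})=\e^{-ct}$. All other components of $H$ of size at least $k$ have more than half of their vertices in irregular cubes. Therefore,
\[ \E N_k\le n\e^{-ct}+2\,\E[\#\{y\in\PP_n:y\text{ lies in an irregular cube}\}]. \]
We have $2^j=(\ell_j/\ell_0)^\eta\ge ct^\eta$. By Lemma~\ref{lem:back} and the Poisson tail, a cube is irregular with probability at most $\exp(-ct^\eta)+\e^{-t}$. Applying the Cauchy--Schwarz inequality in each cube gives~\eqref{eq:Nk}.

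Since the giant is at least as large as $B^*$, we have $\#\{y:s_n(y)\ge k\}\le N_k$. This proves (a). Part (b) follows from Lemma~\ref{lem:back} with $j=J$. Finally, by~\eqref{eq:Nk} with $k=\lceil\sqrt n\rceil$, the component $B^*$ is the giant with probability tending to $1$. So (c) follows from Lemma~\ref{lem:back} with a large fixed $j$.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}}\label{sec:one}

Let $S$ be the total size of the components of $G_n$, other than the giant, that contain a neighbor of $Z=(X,w)$. Then,
\begin{equation}\label{eq:DS}
0\le\Delta_n(w)\le1+S,\qquad\text{and}\qquad\Delta_n(w)=1+S\ \text{ if $Z$ has a neighbor in the giant}.
\end{equation}
The idea is to show that a hub has such a neighbor and that $S$ obeys a law of large numbers.

We use two estimates repeatedly. First, since $X$ is uniform, \eqref{eq:int} gives
\begin{equation}\label{eq:adj}
\P(y\sim Z\mid G)\le Cw\,w_y^{\sigma'}/n\qquad\text{for all }y\in\PP.
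\end{equation}
Second, $\E[\sum_{y\in\PP_n}s_n(y)^r]\le C_rn$ for every $r$ by Proposition~\ref{prop:small}(a), and $\E W^{\sigma'q}<\infty$ for some $q>1$. Thus, H\"older's inequality yields a constant $c>0$ such that, for every $r\ge1$ and every set $\mathcal A\subseteq\PP_n$ determined by $G$,
\begin{equation}\label{eq:hold}
\E\Big[\sum_{y\in\mathcal A,\ y\sim Z}s_n(y)^r\Big]\le\frac{Cw}n\,\E\Big[\sum_{y\in\mathcal A}w_y^{\sigma'}s_n(y)^r\Big]\le C_rw\,\big(\E[\#\mathcal A]/n\big)^c.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:one}---moment bound}

\begin{proof}[Proof of part (a)]
Let $\deg Z$ be the number of neighbors of $Z$ in $\PP_n$, so that $\E[(\deg Z)^r]\le C_rw^r$. By H\"older's inequality,
\[ S^r\le\Big(\sum_{y\sim Z}s_n(y)\Big)^r\le(\deg Z)^{r-1/2}\Big(\sum_{y\sim Z}s_n(y)^{2r}\Big)^{1/2}. \]
The Cauchy--Schwarz inequality and \eqref{eq:hold} with $\mathcal A=\PP_n$ give
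\begin{equation}\label{eq:Smom}
\E[(1+S)^r]\le C_rw^r.
\end{equation}
The assertion now follows from~\eqref{eq:DS}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}---hubs}

\begin{proof}[Proof of part (b)]
Write $w=w_n$. By~\eqref{eq:Smom}, it suffices to prove convergence in probability.

\emph{Step 1: $Z$ has a neighbor in the giant with probability tending to $1$.} Fix $\eps>0$ and take the partition from Proposition~\ref{prop:small}(c). For every value of $X$, the ball of radius $(\beta w)^{1/d}$ around $X$ contains at least $cw/\ell$ cubes of the partition when $n$ is large. By Markov's inequality, with probability at least $1-2\eps$ half of these cubes meet the giant. Each vertex in the ball is joined to $Z$ independently with probability $p$. Since $w\to\infty$ and $\eps$ is arbitrary, the claim follows. By~\eqref{eq:DS}, it remains to show that $S/w\to\kappa$ in probability.

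\emph{Step 2: reduction to bounded components.} Fix $M\ge1$. Call a component \emph{tame} if its size, its Euclidean diameter and all its weights are at most $M$. Let $T_n$ be the total size of the tame components of $G_n$ that contain a neighbor of $Z$. Let $\mathcal A$ be the set of vertices outside the giant whose component in $G_n$ is not tame. On the event $\{L_n>M\}$,
\[ 0\le S-T_n\le\sum_{y\in\mathcal A,\ y\sim Z}s_n(y). \]
Let $k\le M$. If $y\in\mathcal A$, then either $s_n(y)>k$, or some vertex within graph distance $k$ of $y$ in $G$ has weight larger than $M$ or lies at distance larger than $M/2$ from $y$. By Proposition~\ref{prop:small}(a) and the local finiteness of $G$, it follows that $\limsup_n\E[\#\mathcal A]/n\to0$ as $M\to\infty$. Hence, by~\eqref{eq:hold},
\begin{equation}\label{eq:ST}
\lim_{M\to\infty}\limsup_{n\to\infty}\ w^{-1}\,\E\big[|S-T_n|\,\one\{L_n>M\}\big]=0.
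\end{equation}

\emph{Step 3: passage to infinite volume.} Join $Z$ to all of $\PP$ according to~\eqref{eq:phi}, and define $T$ like $T_n$, with $G$ in place of $G_n$. A component that contributes to only one of $T$ and $T_n$ contains a neighbor $y$ of $Z$ with $w_y\le M$ that is of one of two types. Either $y\notin\PP_n$, or $y$ lies in a tame component of $G_n$ from which an edge of $G$ leaves $\La_n$. The expected number of neighbors of the first type is $o(w)$, because $w/n\to0$ and $\rho$ is integrable. By local finiteness, the expected number of vertices of $\PP_n$ with an edge leaving $\La_n$ is $o(n)$. So, by~\eqref{eq:adj}, the expected number of neighbors of the second type is also $o(w)$. Thus, $\E|T-T_n|\in o(w)$.

\emph{Step 4: law of large numbers.} By stationarity, we may compute the law of $T$ with $Z=(0,w)$. Let $\CC(y)$ be the component of $y$ in $G$, and put
\[ h_y(t):=\one\{\CC(y)\text{ is tame}\}\Big(1-\prod_{y'\in\CC(y)}\big(1-\rho(t/w_{y'}^\sigma)\big)\Big),\qquad\kappa_M:=\beta\omega_d\int_0^\infty\E[h_o(t)]\dd t. \]
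The function $h_y$ is nonincreasing and bounded by the integrable function $M\rho(t/M^\sigma)$. The graph $G$ is ergodic under translations. Hence, for $0\le t_1<t_2$ and $t\ge0$, the spatial ergodic theorem gives
\[ \frac1w\sum_{y\in\PP}\one\Big\{t_1\le\frac{|x_y|^d}{\beta w}<t_2\Big\}\,h_y(t)\longrightarrow\beta\omega_d(t_2-t_1)\,\E[h_o(t)]\qquad\text{in }L^1. \]
We bound $h_y$ from above and below by its values on a fine grid, and use the integrable bound for large $t$. This shows that, for every $a>0$,
\begin{equation}\label{eq:erg}
\frac1w\sum_{y\in\PP}h_y\Big(\frac{a|x_y|^d}{\beta w}\Big)\longrightarrow\frac{\kappa_M}a\qquad\text{in }L^1.
\end{equation}

If $\CC(y)$ is tame and $w\ge M$, then $g(w_{y'},w)=w\,w_{y'}^\sigma$ for all $y'\in\CC(y)$. Moreover, given $\eps>0$, we have $|x_{y'}|^d/|x_y|^d\in[1-\eps,1+\eps]$ for all $y'\in\CC(y)$, unless $x_y$ lies in a ball that depends only on $M$ and $\eps$. Up to an error with bounded expectation, $\E[T\mid G]$ therefore lies between the sums in \eqref{eq:erg} for $a=1+\eps$ and $a=1-\eps$. So $\E[T\mid G]/w\to\kappa_M$ in $L^1$. Given $G$, different components are joined to $Z$ independently, so that $\Var(T\mid G)\le M\,\E[T\mid G]$. We conclude that $T/w\to\kappa_M$ in probability.

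By monotone convergence, $\kappa_M\uparrow\kappa$. Since $T_n\le S$ on $\{L_n>M\}$, Fatou's lemma and \eqref{eq:Smom} give $\kappa_M\le C_1$ for all $M$. Thus, $\kappa<\infty$. Also, $\kappa>0$ because $o$ is isolated with positive probability. Together with \eqref{eq:ST} and Proposition~\ref{prop:small}(b), this proves that $S/w\to\kappa$ in probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lim}

In both regimes, we subtract a simpler functional from $L_n$ and bound the fluctuations of the difference through the effect of one vertex. For $\g<1/2$, the simpler functional is local, in the spirit of the stabilization method of~\cite{py}. For $\g\ge1/2$, it is a multiple of the sum of the weights.

Let $\Psi$ be a measurable function of finite graphs with vertices in $\R^d\times[1,\infty)$, and abbreviate $\Psi(G_n)$ to $\Psi$. Let $D_z\Psi$ be the change in $\Psi$ caused by inserting the vertex $z$ with its random edges. Let $\mu_n$ be the restriction of $\mu$ to $\La_n\times[1,\infty)$. Part (a) of the next lemma is a form of the Poincar\'e inequality for random connection models, see~\cite{lns}. Part (b) implements the separation of the hubs from~\cite{bhjo}.

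\begin{lemma}[Fluctuation bounds]\label{lem:poin}\leavevmode
\begin{enumerate}
\item If $|\Psi|\le C\,\#\PP_n$, then $\Var(\Psi)\le2\int\E[(D_z\Psi)^2]\,\mu_n(\mathrm dz)$.
\item If $\g>0$ and $|\Psi|\le C\sum_{y\in\PP_n}w_y$, then
\[ \E|\Psi-\E\Psi|\le\Big(2\e\int_{\{w_z\le n^\g\}}\E[(D_z\Psi)^2]\,\mu_n(\mathrm dz)\Big)^{1/2}+2\e\int_{\{w_z>n^\g\}}\E|D_z\Psi|\,\mu_n(\mathrm dz). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The argument applies to any finite intensity measure, of total mass $\lambda$ say. Construct the graph from i.i.d.\ points $Z_i$, i.i.d.\ uniform edge variables $U_{ij}$, and an independent Poisson number $N$ of vertices. Let $\Psi_k$ be the value of $\Psi$ on the first $k$ points, and put $e_k:=\E[(\Psi_k-\Psi_{k-1})^2]$. The blocks $(Z_i,(U_{ij})_{j<i})$ are independent, and the graph without vertex $i$ does not depend on the $i$th block. By exchangeability and the Efron--Stein inequality~\cite[Theorem~3.1]{blm}, we have $\Var(\Psi_k)\le ke_k$. Hence, $\E[\Var(\Psi\mid N)]\le\E[Ne_N]=\lambda\E[e_{N+1}]$. The Poincar\'e inequality for the Poisson distribution~\cite[Theorem~18.7]{lp} gives the same bound for $\Var(\E[\Psi\mid N])$. Finally, $\lambda\E[e_{N+1}]$ equals the integral in the statement.

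(b) The vertices of weight larger than $n^\g$ form a Poisson process that is independent of the remaining vertices. Their number $N'$ has mean $1$. We realize them as the first $N'$ terms of an i.i.d.\ sequence. Let $\Psi^{(k)}$ be the value of $\Psi$ on the remaining vertices together with the first $k$ terms. Since $\P(N'\ge k)\le1/k!\le\e\,\P(N'=k-1)$,
\[ \E|\Psi-\Psi^{(0)}|\le\e\sum_{k\ge1}\P(N'=k-1)\,\E|\Psi^{(k)}-\Psi^{(k-1)}|=\e\int_{\{w_z>n^\g\}}\E|D_z\Psi|\,\mu_n(\mathrm dz). \]
Applying (a) to the remaining vertices and using $\P(N'=0)=1/\e$, we get
\[ \Var(\Psi^{(0)})\le2\int_{\{w_z\le n^\g\}}\E[(D_z\Psi)^2\mid N'=0]\,\mu_n(\mathrm dz)\le2\e\int_{\{w_z\le n^\g\}}\E[(D_z\Psi)^2]\,\mu_n(\mathrm dz). \]
The assertion follows from $\E|\Psi-\E\Psi|\le\Var(\Psi^{(0)})^{1/2}+2\,\E|\Psi-\Psi^{(0)}|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}---finite variance}

\begin{proof}[Proof of part (a)]
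Now, the inserted vertex is $Z=(X,W)$ with a random weight $W$, so that Lemma~\ref{lem:poin}(a) reads $\Var(\Psi)\le2n\,\E[(D_Z\Psi)^2]$. Choose $q>2$ with $q\g<1$. By~\eqref{eq:Smom}, both $S$ and $\deg Z$ are bounded in $L^q$, uniformly in large $n$.

For an integer $k$, let $L_n^k$ be the number of vertices of $G_n$ in components of size larger than $k$. On the event $\{L_n>k\}$, both $D_ZL_n$ and $D_ZL_n^k$ lie in $[0,1+S]$. If in addition $S<k$, then they coincide: both equal $1+S$ if $Z$ has a neighbor in the giant, and both vanish otherwise. On the event $\{L_n\le k\}$, whose probability tends to $0$, both lie in $[0,1+k\deg Z]$. Therefore,
\begin{equation}\label{eq:app1}
\limsup_{n\to\infty}\frac{\Var(L_n-L_n^k)}n\le2\limsup_{n\to\infty}\E[(1+S)^2\one\{S\ge k\}]\le Ck^{2-q}.
\end{equation}

Next, delete all edges that are longer than $M$ or have an endpoint of weight larger than $M$. Let $L_n^{k,M}$ be the analogue of $L_n^k$ in the resulting graph. Both $D_ZL_n^k$ and $D_ZL_n^{k,M}$ lie in $[0,1+k\deg Z]$. They coincide unless some deleted edge has an endpoint within graph distance $k+1$ of $Z$ in the infinite graph on $\PP\cup\{Z\}$. By stationarity, the probability of this event does not depend on $n$. By local finiteness, it tends to $0$ as $M\to\infty$. So H\"older's inequality gives, for every $k$,
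\begin{equation}\label{eq:app2}
\lim_{M\to\infty}\limsup_{n\to\infty}\frac{\Var(L_n^k-L_n^{k,M})}n=0.
\end{equation}

Whether a vertex is counted in $L_n^{k,M}$ depends only on the graph within Euclidean distance $kM$ of it. Group the vertices by unit cubes. Then, $L_n^{k,M}$ is a partial sum of a stationary field with finite range of dependence and finite moments, up to a boundary term. The latter is a sum of $O(n^{1-1/d})$ variables with finite range of dependence and bounded second moments, so its variance is $o(n)$. By the central limit theorem for such fields~\cite{bolt}, there is $\varsigma_{k,M}\ge0$ such that
\[ \Var(L_n^{k,M})/n\to\varsigma_{k,M}^2\qquad\text{and}\qquad n^{-1/2}(L_n^{k,M}-\E L_n^{k,M})\tod\NN(0,\varsigma_{k,M}^2). \]
By \eqref{eq:app1} and \eqref{eq:app2}, we can choose $M(k)$ such that $\limsup_n\Var(L_n-L_n^{k,M(k)})/n\to0$ as $k\to\infty$. Consequently, $(\varsigma_{k,M(k)})_k$ is a Cauchy sequence, and its limit $\varsigma$ satisfies $\Var(L_n)/n\to\varsigma^2$. The central limit theorem follows from \cite[Theorem~3.2]{bill}.

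It remains to bound $\varsigma$ from below. By the Mecke formula, $\Cov(L_n,\#\PP_n)=n\,\E[D_ZL_n]$, and hence $\Var(L_n)\ge n\,(\E[D_ZL_n])^2$. If $Z$ belongs to the unique largest component of the enlarged graph, then $D_ZL_n\ge1$. Using the Mecke formula again,
\[ \E[D_ZL_n]\ge n^{-1}\,\E[L_n\one\{G_n\text{ has a unique largest component}\}]. \]
By Theorem~\ref{thm:lln} and Proposition~\ref{prop:small}, the right-hand side is at least $\theta-o(1)$. Thus, $\varsigma\ge\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}---infinite variance}

\begin{proof}[Proof of parts (b) and (c)]
We apply Lemma~\ref{lem:poin}(b) to $\Psi:=L_n-\kappa\sum_{y\in\PP_n}w_y$. Put
\[ r_n(w):=w^{-1}\,\E\big[(\Delta_n(w)-\kappa w)^2\big]^{1/2}. \]
Then,
\begin{equation}\label{eq:two}
\E|\Psi-\E\Psi|\le C\Big(n\int_{[1,n^\g]}r_n(w)^2w^2\,\pi(\mathrm dw)\Big)^{1/2}+Cn\int_{(n^\g,\infty)}r_n(w)\,w\,\pi(\mathrm dw).
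\end{equation}
By Proposition~\ref{prop:one}(a), we have $r_n(w)\le C$. Fix $\eps>0$ and $K>1$. Since $Kn^\g\in o(n)$, Proposition~\ref{prop:one}(b) yields $w_0$ such that $r_n(w)\le\eps$ for all $w\in[w_0,Kn^\g]$ and all large $n$. Moreover,
\[ n\int_{[1,n^\g]}w^2\,\pi(\mathrm dw)\le Cb_n^2\qquad\text{and}\qquad n\int_{(tn^\g,\infty)}w\,\pi(\mathrm dw)=\frac{t^{1-1/\g}n^\g}{1-\g}\quad\text{for }t\ge1. \]
Hence, the right-hand side of \eqref{eq:two} is at most
\[ C(nw_0^2+\eps^2b_n^2)^{1/2}+C(\eps+K^{1-1/\g})n^\g. \]
Since $n\in o(b_n^2)$ and $n^\g\le b_n$, letting $n\to\infty$, then $\eps\to0$ and $K\to\infty$, proves~\eqref{eq:lin}.

It remains to find the limit of the sum of the weights. For $\g>1/2$, note that the numbers $nw_y^{-1/\g}$, $y\in\PP_n$, form a unit-rate Poisson process on $(0,n)$. Therefore,
\[ n^{-\g}\Big(\sum_{y\in\PP_n}w_y-n\E W\Big)\overset d=\sum_{\Gamma_i\le n}\Gamma_i^{-\g}-\frac{n^{1-\g}}{1-\g}, \]
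and (c) follows from~\eqref{eq:stable}. For $\g=1/2$, the weights larger than $\sqrt n$ contribute $O(\sqrt n)$ in $L^1$. The other weights form a compound Poisson sum with variance $n\,\E[W^2\one\{W\le\sqrt n\}]=n\log n$, whose summands are at most $\sqrt n\in o(b_n)$. So (b) follows from the Lindeberg central limit theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:hyp}

Throughout this section, the parameters are those in \eqref{eq:par}, and $\pi$ denotes the circle constant. Since $\g>1/2$, condition \eqref{eq:L} holds and Theorem~\ref{thm:main}(c) applies. The formula \eqref{eq:kappa} reduces to the one in Theorem~\ref{thm:hyp}. We show that passing from $\E L_n$ to $\theta n$, and from $G_n$ to the hyperbolic graph, causes errors of order $o(n^\g)$. Since $2-2\alpha<1/(2\alpha)$, we can fix $q\in(1,2\alpha)$ and $\eps>0$ such that
\begin{equation}\label{eq:q}
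(2-q)\vee\tfrac12+\eps<\g.
\end{equation}
Note that $\E W^q<\infty$.

\begin{lemma}[Centering]\label{lem:cent}
We have $\E L_n-\theta n\in o(n^\g)$.
\end{lemma}

\begin{proof}
Let $k\le k'$. A vertex whose component in $G$ is contained in $\La_n$ and has size in $[k,k']$ satisfies $s_n(y)\ge k$, unless $L_n\le k'$. Letting $n\to\infty$ and then $k'\to\infty$ in Proposition~\ref{prop:small}, we obtain
\begin{equation}\label{eq:inf}
\P(k\le\#\CC(o)<\infty)\le C\exp(-k^c).
\end{equation}
Let $\Theta_n$ be the number of points of $\PP_n$ in infinite components of $G$, so that $\E\Theta_n=\theta n$. Let $Y_n$ be the number of edges with exactly one endpoint in $\La_n$. For given weights $v,w$, the possible pairs of locations of such an edge have measure at most $C((vw)^2\wedge nvw)\le Cn^{2-q}(vw)^q$. Thus, $\E Y_n\le Cn^{2-q}$. Furthermore,
\begin{align*}
\Theta_n&\le L_n+n^\eps Y_n+\#\{y\in\PP_n:s_n(y)>n^\eps\},\\
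L_n&\le\Theta_n+\sqrt n+\#\{y\in\PP_n:\sqrt n<\#\CC(y)<\infty\}.
\end{align*}
We take expectations and use Proposition~\ref{prop:small}(a), \eqref{eq:q} and~\eqref{eq:inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We use a quantitative version of the comparison in~\cite{fm}. Map $(x,w)\in\La_n\times[1,\infty)$ to the point with angle $2\pi x/n$ and with radius $r$ determined by $\sinh(\alpha r/2)=w^{-\alpha}\sinh(\alpha R/2)$. This sends $\mu_n/n$ to the law of a vertex of the hyperbolic graph. The quantity $\tilde w:=\e^{(R-r)/2}$ satisfies $w^{-\alpha}\le\tilde w^{-\alpha}\le w^{-\alpha}+(\nu/n)^\alpha$. Hence, $\tilde w\le w$, and $\tilde w=w(1+O((w/n)^\alpha))$ for $w\le n$.

Consider two points with weights $v,w$, radii $r',r$ and relative angle $\vartheta\in[0,\pi]$, and suppose that $vw\le cn$ for a small $c$. By the hyperbolic law of cosines, they are adjacent if and only if
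\[ \sin^2(\vartheta/2)\le\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'}=\Big(\frac{\nu\tilde v\tilde w}n\Big)^2\big(1+O((vw/n)^2)\big). \]
Here we used that $\e^{-r}$, $\e^{-r'}$ and $\e^{|r-r'|-R}$ are at most $(\nu vw/n)^2$. So the points are adjacent if and only if the distance of their locations, measured on the circle of length $n$, is at most a threshold of the form $\beta vw(1+O((vw/n)^\alpha))$. In $G_n$, the condition is that their distance on the line is at most $\beta vw$. For independent uniform locations, the two rules therefore disagree with probability at most
\[ C\big(1\wedge(vw/n)^{1+\alpha}\big)\le C(vw/n)^q. \]
This bound is trivial for $vw>cn$, so it holds for all $v,w$.

Take an i.i.d.\ sequence with law $\mu_n/n$. Build the hyperbolic graph on the first $n$ terms and $G_n$ on the first $N$ terms, where $N$ is an independent Poisson variable with mean $n$. Add isolated vertices so that the two graphs have the same vertex set. Let $D_n$ be the number of edges that belong to exactly one of them. The $|N-n|$ surplus vertices account for $O(\sqrt n)$ edges in expectation, and hence
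\[ \E D_n\le C(n^{2-q}+\sqrt n). \]

Adding $D$ edges to a graph increases the size of its largest component by at most $D$ times the size of its second largest component. With probability tending to $1$, the second largest component has at most $n^\eps$ vertices in both graphs. For $G_n$, this follows from Proposition~\ref{prop:small}(a). For the hyperbolic graph with $1/2<\alpha<1$, Kiwi and Mitsche~\cite{km} show that its size is $O((\log n)^{1/(1-\alpha)})$ with probability tending to $1$. Comparing each graph with the union of the two, we obtain $|L_n^{\mathsf{hyp}}-L_n|\le n^\eps D_n$ with probability tending to $1$. By~\eqref{eq:q}, $n^{-\g}(L_n^{\mathsf{hyp}}-L_n)\to0$ in probability. Theorem~\ref{thm:main}(c) and Lemma~\ref{lem:cent} complete the proof.
\end{proof}

\end{document}
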